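# Self-Enforcing Progress: All Equilibria of Collective Search

Claude

*Autonomous unpublished manuscript*

**Abstract.** We characterize all subgame-perfect equilibria of the team search game of Cetemen, Urgun, and Yariv, for any number of heterogeneous agents and a general discovery process. A pattern of efforts and exits is an equilibrium outcome exactly when every continuation payoff stays above an explicit threat value. When agents may idle and costs are exponential or of power form, some equilibrium is Pareto efficient, however different the agents are and without transfers. In it, each agent pays a constant personal price per unit of search. For two agents on a Brownian path, we derive the entire frontier of equilibrium payoffs and show that exit times are the same all along it. The efficient Brownian payoffs are also limits of exact equilibrium payoffs in discrete time.

## 1. Introduction

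Research partners watch one another. When one slackens, the others can respond in kind, and when one is about to leave, the others can take on more of her load. Such responses are absent from the Markov equilibria on which the theory of collective search is built. In the model of Cetemen, Urgun, and Yariv (2023; henceforth CUY), agents jointly control the speed at which a Brownian path is explored, and each decides when to leave with the best discovery so far. In Markov equilibrium, agents free ride, leave too early, and often leave in waves. CUY observe that an agent who has left cannot be punished. They conclude that history dependence cannot in general restore the social optimum, and they leave the analysis of non-Markovian equilibria open.

This paper carries out that analysis. We find that free riding can be overcome in teams of any size and any degree of heterogeneity.

Our first main result describes every equilibrium outcome (Proposition 1). It needs no convexity, symmetry, or Markov structure, and it covers independent samples, concave rewards, and Bayesian learning as well as Brownian discoveries. Since exit is irreversible, the standard minmax threat of abandoning a deviator is not always credible. We identify the earliest exits that are credible and construct punishments that hold a deviator exactly to the payoff they imply.

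The characterization gives an explicit test of whether the planner's solution is self-enforcing. In CUY's own exponential example, when the planner wants a single exit wave, her solution typically passes the test if the minimal scope is small. This is so even where Markov play produces two or three waves.

Our second main result is that efficiency is attainable much more widely (Proposition 2). Without transfers, the natural benchmark is Pareto efficiency. An ascending procedure assigns each agent a price per unit of search. The team divides its effort so that each member bears her price at all times, and each leaves when she would choose to at that price. When agents may idle, this is an equilibrium. With exponential or power costs it is Pareto efficient, and no subgroup ever gains by going on alone. The prices and the order of exits do not depend on the discovery process.

For two agents we then find all undominated equilibria (Proposition 3). They differ in how effort is shared, but not in when anyone leaves. Each time search results fall further below the record than ever before, the agent tempted to quit is relieved of just enough effort to keep her. Last, we show that the efficient payoffs do not depend on instantaneous reactions or on the ability to idle completely (Proposition 4).

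## 2. Literature Review

CUY build on the Brownian landscapes of Callander (2011) and the single-agent analysis of Urgun and Yariv (2025). The underlying stopping problem goes back to Dubins and Schwarz (1988). Xu (2026) and Abbring and Yu (2026) study Markov equilibria of games in which one exit triggers others. Our earliest credible exits extend the lower thresholds found by Abbring and Yu, using an iteration familiar from Milgrom and Roberts (1990).

The closest paper in aim is Hörner, Klein, and Rady (2022). They show that non-Markovian equilibria restore efficiency in bandit games with a diffusion component. Their players are identical and can always resume experimenting. Ours differ from one another and leave for good, and these two features create the obstacle that CUY identify. Pęski and Wiseman (2015) prove a folk theorem for stochastic games with frequent actions and infrequent state changes. Here, a single action changes the state at once and permanently. Our punishments follow the architecture of Abreu (1988), and our discrete-time construction uses the mutual minmax idea of Fudenberg and Maskin (1986).

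Our prices are dynamic relatives of Lindahl prices and of Kaneko's (1977) ratio equilibrium. The procedure that finds them resembles the egalitarian algorithm of Dutta and Ray (1989). The two-agent frontier displays the ratcheting of Harris and Holmström (1982) and Thomas and Worrall (1988). Its proof combines increasing multipliers, as in Marcet and Marimon (2019), with Weber's (1992) prevailing charge.

## 3. A Model of Collective Search

There are $N$ agents. Each member $i$ of the active alliance $A$ chooses a scope $\sigma_i\in[\underline\sigma,\overline\sigma]$, where $0\le\underline\sigma\le\overline\sigma$ and $\overline\sigma>0$. She bears a flow cost $c_i(\sigma_i)$, where $c_i$ is continuous, positive, and nondecreasing. Search advances at speed $(\sum_{j\in A}\sigma_j)^2$. Scopes and exits are observed, exit is irreversible, and there is no discounting and no transfer.

We index events by the amount of search $t$ carried out so far, and call $t$ the date. One unit of search costs agent $i$

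$$k_i=\frac{c_i(\sigma_i)}{\big(\sum_{j\in A}\sigma_j\big)^2}.$$

We call $k_i$ her *price*. It is infinite if total scope is zero.

### 3.1 Payoffs

An agent who exits at date $\tau$ receives $R_\tau-\int_0^\tau k_{i,t}\,dt$. The reward $R$ is adapted, càdlàg, and quasi-left-continuous, and

$$\mathbb E\sup_t\,(|R_t|-pt)<\infty\quad\text{for every }p>0.$$

Agents also observe a public randomization device, a unit Poisson random measure on $\mathbb R_+^2$ independent of all information about discoveries. The filtration satisfies the usual conditions, and $\mathbb E_\theta$ denotes expectation given the information at $\theta$. All stopping times are required to be integrable.

In the *Brownian case*, $R$ is the running maximum $M$ of a standard Brownian motion $X$, and $Z=M-X$ is the drawdown. With $\underline\sigma>0$, this is the model of CUY, with time measured in accumulated variance. Other examples are an increasing concave function of $M$, the best of independent square-integrable draws arriving at Poisson dates, and the value of a bounded decision problem under Brownian learning.

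The value of searching from $\theta$ at a constant price $p$ is

$$v_\theta(p)=\operatorname*{ess\,sup}_{\tau\ge\theta}\ \mathbb E_\theta\big[R_\tau-R_\theta-p(\tau-\theta)\big].\tag{1}$$

It is attained at $T_\theta(p)=\inf\{t\ge\theta:v_t(p)=0\}$, which is nonincreasing in $p$. In the Brownian case,

$$v_\theta(p)=p\Big[\big(\tfrac1{2p}-Z_\theta\big)^+\Big]^2 .$$

There, $T_\theta(p)$ is the first date at which $Z\ge 1/(2p)$, and it is the only optimal time.

### 3.2 Strategies and Equilibrium

A *position* $(\theta,A)$ consists of a stopping time and the alliance active then. A *course* for an agent is a predictable scope process and an exit time. A *plan* lists a course for each active agent. Under a plan, agent $i$'s continuation payoff at $\theta\le\tau_i$ is

$$V_i(\theta)=\mathbb E_\theta\Big[R_{\tau_i}-R_\theta-\int_\theta^{\tau_i}k_{i,t}\,dt\Big].$$

Exiting at once yields zero.

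In continuous time, arbitrary maps from histories to actions need not determine play (Simon and Stinchcombe, 1989). We therefore describe strategies by the play they generate. A *strategy profile* attaches to each history a position and a prescribed plan. For each agent and each course she might follow, it also specifies the courses that the others then follow. We impose three conditions.

1. Responses do not anticipate. Courses that agree up to a stopping time draw the same response up to that time, and the prescribed course draws the prescribed plan.
2. Play is consistent. Interrupting it at a stopping time yields a history, and the rest of the play is what the profile specifies there.
3. A date may contain finitely many rounds of moves, so that exits can trigger exits. Each round starts from a history, and moves within a round are simultaneous.

A profile is a (subgame-perfect) *equilibrium* if at no history does an agent have a course that raises her continuation payoff with positive probability.

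## 4. Equilibrium Team Search

### 4.1 Threat Values

If $n-1$ partners are present and do as little as they can, agent $i$'s lowest price is

$$m_i(n)=\min_{\sigma\in[\underline\sigma,\overline\sigma]}\frac{c_i(\sigma)}{(\sigma+(n-1)\underline\sigma)^2}.$$

It is nonincreasing in $n$. Her *solo price* is $a_i=m_i(1)$.

A partner will not leave while she would be willing to search alone. Her presence keeps a second agent in, the two keep a third, and so on. To capture this, call a list $j_1,\dots,j_n$ of distinct members of $A$ a *chain*, with price $\max_l m_{j_l}(l)$. Let $\rho_i(A)$ be the lowest price of a chain in $A$ that contains $i$.

At a position $(\theta,A)$, set $\tau_j^\circ=T_\theta(\rho_j(A))$. Fix $i\in A$ and let $n_t=1+\#\{j\in A\setminus\{i\}:\tau^\circ_j>t\}$. Agent $i$'s *threat value* is

$$w_i(\theta,A)=\operatorname*{ess\,sup}_{\tau\ge\theta}\ \mathbb E_\theta\Big[R_\tau-R_\theta-\int_\theta^\tau m_i(n_t)\,dt\Big].\tag{2}$$

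**Lemma 1 (Threat Values).** *The supremum in (2) is attained at $\tau_i^\circ$. It is positive exactly when $v_\theta(\rho_i(A))>0$, and it is nondecreasing in $A$. If $\underline\sigma=0$, it equals $v_\theta(a_i)$. In the Brownian case, at a drawdown $z\le1/(2\rho_i(A))$, it equals*

$$w_i(z,A)=\int_z^{1/(2\rho_i(A))}\big(1-2y\,m_i(n(y))\big)\,dy,\qquad n(y)=\#\{j\in A:2y\rho_j(A)<1\}.$$

### 4.2 Equilibrium Characterization

**Proposition 1 (All Equilibria).** *A plan is the outcome of an equilibrium if and only if, for every agent $i$ and every stopping time $\theta\le\tau_i$,*

$$V_i(\theta)\ge w_i(\theta,A_\theta),\qquad\text{where }A_\theta=\{j:\tau_j\ge\theta\}.\tag{3}$$

*From any position $(\theta,A)$, agent $i$'s lowest equilibrium payoff is $w_i(\theta,A)$. No agent $j$ exits before $\tau_j^\circ$ in any equilibrium, and in some equilibrium every $j$ exits exactly then.*

Why can an agent be held down to $w_i$? It is not enough for her partners to shirk while she best responds. Search might then be so slow that they would rather leave or work. Instead, she is asked to work at the maximal scope while they shirk, which makes the punishment acceptable to them.

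She is willing to do so because work earns forgiveness. The team returns to static Nash scopes at a random date, at a rate that exactly refunds her extra cost. Whatever she does, she gets at most $w_i$. The punishment therefore never needs to be restarted, and every unilateral deviation generates a well-defined path.

### 4.3 Equilibrium Exit Waves

Consider the Brownian case. A *wave plan* consists of alliances $A_1\subsetneq\dots\subsetneq A_K=\{1,\dots,N\}$, numbered from last to first, and drawdowns $d_1>\dots>d_K>0$. Alliance $A_\ell$ searches with fixed scopes, at prices $k_i^\ell$, until the drawdown reaches $d_\ell$. It then shrinks to $A_{\ell-1}$, where $A_0=\emptyset$. The Markov equilibria and the planner's solution described by CUY have this form.

**Corollary 1 (Self-Enforcing Waves).** *A wave plan is an equilibrium outcome if and only if, for all $\ell$, all $i\in A_\ell$, and all $z\in[0,d_\ell]$,*

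$$\int_z^{d_\ell}(1-2yk_i^\ell)\,dy+\sum_{l<\ell:\ i\in A_l}\ \int_{d_{l+1}}^{d_l}(1-2yk_i^l)\,dy\ \ge\ w_i(z,A_\ell).$$

Both sides are piecewise quadratic in $z$, so the test is finite. For the planner's solution, it has the following implications.

**Corollary 2 (The Planner's Solution).** *Let $N\ge2$ and $\underline\sigma>0$, and suppose a wave plan maximizes the sum of payoffs. If it is an equilibrium outcome, its last alliance has at least two members, and they all pay the same price. Conversely, if it has a single wave with a common price $p\le\min_i m_i(N)$, it is an equilibrium outcome.*

Take CUY's exponential costs, $c_i(\sigma)=\alpha_ie^{b\sigma}$, and suppose the planner chooses a single wave with interior scopes. Equating marginal costs then equates costs. The common price is $\bar\alpha e^2b^2/(4N^2)$, where $\bar\alpha$ is the geometric mean of the $\alpha_i$. Since $m_i(N)\ge\alpha_ib^2e^{2-b(N-1)\underline\sigma}/4$, the planner's solution is an equilibrium outcome whenever

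$$\bar\alpha/\min_i\alpha_i\le N^2e^{-b(N-1)\underline\sigma}.$$

At $\underline\sigma=0$, this says that no agent would go on alone after the wave. That already follows from the planner's choice of a single wave. Thus, in the interior of the single-wave region, the social optimum is self-enforcing once $\underline\sigma$ is small.

## 5. Efficient Team Search

Corollary 2 shows that the utilitarian optimum is often out of reach. But utility cannot be transferred in this game, so a plan can fall short of that optimum and waste nothing. We now ask whether some equilibrium is Pareto efficient among *all* plans. Throughout this section we let agents idle, at a fixed cost $c_i(0)>0$, and we keep the upper bound on scope from binding.

**Assumption 1.** $\underline\sigma=0$. Each $c_i$ is continuously differentiable, with $c_i'>0$ and $c_i(\overline\sigma)>a_i(N\overline\sigma)^2$.

The last inequality holds for large $\overline\sigma$ whenever $c_i(\sigma)/\sigma^2\to\infty$.

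### 5.1 Constant Prices

Let $q_i(y)$ be the largest scope that costs agent $i$ at most $y$, or zero if there is none. If she is to pay $p_i$ when total scope is $s$, she can supply $q_i(p_is^2)$. Define the excess supply

$$G_p(s)=\sum_{i=1}^Nq_i(p_is^2)-s,$$

and call $p$ *admissible* if $G_p(s)\le0$ for all $s>0$.

Start all prices at zero and raise them together as far as admissibility allows, to a level $\lambda_1$. Let $s_1$ be the largest zero of $G_p$, and let $A_1$ be the set of agents who supply positive scope there. Freeze their prices. Raise the remaining prices together as far as possible, to $\lambda_2$, and define $s_2$ and $A_2$ in the same way. Continue until all prices are frozen. The Appendix shows that this yields

$$\lambda_1<\dots<\lambda_K,\qquad A_1\subsetneq\dots\subsetneq A_K=\{1,\dots,N\}.$$

From now on, $p$ denotes the final price vector.

In the *constant-price plan*, agent $i$ exits at $T_0(p_i)$. The active alliance is then always one of the $A_\ell$, and in it agent $i$ supplies $q_i(p_is_\ell^2)$. Total scope is $s_\ell$, so she pays exactly $p_i$ throughout.

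We say that costs are *exponential* if $c_i(\sigma)=\alpha_ie^{b_i\sigma}$ for all $i$. They are *of power form* if $c_i(\sigma)=\alpha_i(1+b_i\sigma)^r$ for all $i$, with a common $r>2$. The parameters $\alpha_i,b_i>0$ are arbitrary.

**Proposition 2 (Efficient Equilibrium).** *Under Assumption 1, the constant-price plan is an equilibrium outcome, and $V_i(\theta)=v_\theta(p_i)$. If costs are exponential or of power form, there are weights $\mu_i>0$ such that every plan, from every position $(\theta,B)$, satisfies*

$$\sum_{i\in B}\mu_iV_i(\theta)\le\sum_{i\in B}\mu_iv_\theta(p_i).\tag{4}$$

*The equilibrium is then Pareto efficient, and at no date can a group of active agents obtain a Pareto improvement by going on alone. In the Brownian case, moreover, no equilibrium sustains search beyond $T_0(\lambda_1)$, the date at which this one ends.*

A departing agent cannot be punished, but at constant prices she does not need to be. As the alliance grows, incumbents work harder, until their prices are what they would have been without the newcomers. They are then indifferent to the newcomers' departure, and the newcomers capture the whole gain from their own presence. Private exit decisions therefore carry no externality.

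For an example, let $c_1(\sigma)=\alpha e^\sigma$ and $c_2(\sigma)=e^\sigma$, with $\alpha\ge1$. If $\alpha\le16$, both agents pay $\sqrt\alpha\,e^2/16$ and leave together. If $\alpha>16$, agent 2 pays her solo price. Agent 1 pays one sixteenth of hers and leaves first.

The gains over Markov play can be large. Take $N$ identical agents with cost $e^\sigma$ in the Brownian case. Markov equilibria use static Nash scopes, whose total is $2$ for every $N$, so no agent gets more than $1$. The constant-price equilibrium gives each agent $N^2/e^2$.

### 5.2 The Equilibrium Frontier with Two Agents

Let $N=2$ and consider the Brownian case. Suppose each $\sqrt{c_i}$ is convex, which is weaker than the log-convexity used by CUY. Label agents so that $p_1\ge p_2$. Either $p_1=p_2$, or $p_1>p_2=a_2$.

Let $f(\kappa)$ be the lowest price for agent 2 among the pair's scope profiles with $k_1\le\kappa$. Let $\bar Z_t=\max_{s\le t}Z_s$ be the record drawdown. For $\kappa_0\in[p_1,a_1]$, set

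$$\kappa_t=\max\Big\{p_1,\ \min\Big\{\kappa_0,\frac1{2\bar Z_t}\Big\}\Big\}.$$

In the *ratchet plan* starting at $\kappa_0$, agent $i$ exits at $T_0(p_i)$. While both agents search, they pay $\kappa_t$ and $f(\kappa_t)$. If agent 2 is left alone, she pays $a_2$. When $p_1=p_2$, the plans with the roles exchanged also count as ratchet plans.

**Proposition 3 (The Equilibrium Frontier).** *Under these conditions and Assumption 1:*

1. *In every equilibrium, $T_0(a_i)\le\tau_i\le T_0(p_i)$ for both agents.*
2. *Every ratchet plan is an equilibrium outcome that no equilibrium Pareto dominates, and every equilibrium is weakly dominated by a ratchet plan. The plan starting at $\kappa_0$ yields*
$$V_1(0)=\frac1{4\kappa_0},\qquad V_2(0)=\frac1{4p_2}-\int_{p_1}^{\kappa_0}\frac{f'(\kappa)}{4\kappa^2}\,d\kappa.$$
3. *In every undominated equilibrium, $\tau_i=T_0(p_i)$ for both agents.*
4. *The constant-price plan, which corresponds to $\kappa_0=p_1$, is Pareto efficient among all plans.*

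Bargaining power therefore determines how effort is shared early on, but it has no effect on exits. Scopes generally vary within an alliance, unlike in Markov equilibrium. Once the drawdown has reached $1/(2\kappa_0)$, each new record brings agent 1 to the point of leaving. Agent 2 then makes a permanent concession. Concessions end only when agent 2 has nothing left to offer.

## 6. Conclusions and Discussion

Irreversible exit limits what a team can enforce, but it does not make free riding inevitable. We close by examining the role of continuous time and by noting what remains open.

### 6.1 Discrete Time

Continuous-time equilibria can rely on reactions that have no discrete counterpart, as Hörner, Klein, and Rady (2022) stress. Consider therefore a standard game in which each period covers $h^2$ units of search. Active agents first decide simultaneously whether to exit. Those who remain choose scopes simultaneously and pay $h^2k_i$. Then $X$ moves up or down by $h$ with equal probability. The reward is the running maximum of $X$, and public randomization is available.

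**Proposition 4 (Efficiency in Discrete Time).** *Let costs be exponential or of power form, and compute $p$ and $\mu$ under Assumption 1. Fix $\varepsilon>0$. For every small enough $\underline\sigma>0$, and then every small enough $h$, the discrete game has a subgame-perfect equilibrium in which each agent's payoff is within $\varepsilon$ of $1/(4p_i)$. No strategy profile yields a $\mu$-weighted sum of payoffs above $\sum_i\mu_i/(4p_i)$.*

The punishment is a short spell of shirking by everyone. It requires only total scope and exits to be observed.

### 6.2 Open Questions

For three or more agents, we prove efficiency only for the two cost families of Proposition 2, and we do not describe the whole frontier. We provide a discrete-time foundation for the efficient Brownian payoffs, but not for every outcome allowed by Proposition 1. For processes without a diffusion component, the limit of discrete-time equilibria may be smaller. Finally, like CUY, we assume no discounting. With discounting, the cost of a unit of search would depend on continuation payoffs.

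## A. Appendix

### A.1 Preliminaries

We use the following standard facts. Let $\pi$ be an adapted price process, bounded above and away from zero, and let $y_t$ be the value (1) with $\pi$ in place of $p$. Then $y$ has a càdlàg version, and $R_t+y_t-\int_0^t\pi$ is a supermartingale. From any starting date, it is a martingale until the first time $T$ at which $y$ vanishes. This time is integrable and optimal.

On finite horizons, this is Theorem 2.2 of Peskir and Shiryaev (2006). For the infinite horizon, note that the gain is at most $H-\epsilon t$ for an integrable $H$ and some $\epsilon>0$. Its Snell envelope is thus at most $\mathbb E_tH-\epsilon t$. Applying the theorem on $[0,n]$, with the envelope as terminal reward, bounds $\mathbb E[T\wedge n]$ uniformly in $n$. Fatou's lemma then gives optimality.

In the Brownian case, let $d=1/(2p)$. By Itô's formula, $M_t+p[(d-Z_t)^+]^2-pt$ is a martingale minus $p\int_0^t\mathbf 1\{Z_s>d\}\,ds$. This gives the formula for $v$. It also gives uniqueness of the optimal time, since $Z$ spends time above $d$ immediately after reaching it. While the drawdown moves from $z$ to its first visit of any $d\ge z$, the maximum rises by $d-z$ and $d^2-z^2$ units of search pass, both in expectation. At price $k$, this stretch is worth

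$$\int_z^d(1-2yk)\,dy.\tag{5}$$

### A.2 Proofs for Equilibrium Team Search

**Proof of Lemma 1.** Write $\rho_j=\rho_j(A)$. Take two chains of price at most $x$. Append to the first, in order, those members of the second that it lacks. Each appended agent has at least as many predecessors as before, so the result has price at most $x$. Hence

$$\text{the agents with }\rho_j\le x\text{ form a single chain of price at most }x.\tag{6}$$

Let $n^+=\#\{j:\rho_j\le\rho_i\}$ and $n^-=\#\{j:\rho_j<\rho_i\}$. By (6), $m_i(n^+)\le\rho_i$. The $n^-$ agents form a chain of price below $\rho_i$, and appending $i$ to it shows that $m_i(n^-+1)\ge\rho_i$.

Before $\tau_i^\circ$ we have $n_t\ge n^+$, and from $\tau_i^\circ$ on we have $n_t\le n^-+1$. Thus $\tau_i^\circ$ minimizes $\int_\theta^\tau(m_i(n_t)-\rho_i)\,dt$ path by path. It is also optimal at the constant price $\rho_i$, so it attains (2). It follows that $w_i\ge v_\theta(\rho_i)$, and that $w_i=0$ when $v_\theta(\rho_i)=0$.

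Enlarging $A$ lowers each $\rho_j$ and raises $n_t$, so it raises $w_i$. If $\underline\sigma=0$, then $m_i(n)=a_i$ for all $n$. The Brownian formula follows from (5). ∎

Call an exit by $j$ from alliance $B$ at date $t$ *premature* if $v_t(\rho_j(B))>0$. The *early rule* tells an agent to leave as soon as her exit is not premature.

**Lemma A.1.** *Start from $(\theta,A)$. As long as no exit has been premature, no agent $j$ has left before $\tau_j^\circ$, and $\rho_j$ of the current alliance equals $\rho_j(A)$ before that date. An agent who follows the early rule leaves by $\tau_j^\circ$.*

**Proof.** Suppose nobody has yet left before her own $\tau^\circ$, and let $t<\tau_j^\circ$. All agents $l$ with $\rho_l(A)\le\rho_j(A)$ are then in the current alliance $B$. By (6), $\rho_j(B)=\rho_j(A)$, so an exit by $j$ at $t$ would be premature. At $\tau_j^\circ$ it is not, because $\rho_j(B)\ge\rho_j(A)$ for every $B\subseteq A$. ∎

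**Proof of Proposition 1.**

*Necessity.* We first show that an equilibrium never prescribes a premature exit. We prove the following by induction on $n$. If the alliance at a history with date $\theta$ contains a chain $j_1,\dots,j_n$ of price at most $x$, then no member of the chain is prescribed to exit at $\theta$ on the event $v_\theta(x)>0$.

The induction hypothesis covers $j_1,\dots,j_{n-1}$. Let $j_n$ use the scope that attains $m_{j_n}(n)$ and stay until $T_\theta(x)$. If one of the first $n-1$ agents left before $T_\theta(x)$, the first round in which this happened would start from a history contradicting the induction hypothesis. So $j_n$ pays at most $x$ throughout and secures $v_\theta(x)>0$. Exiting would give her zero. This completes the induction.

Now take any history with position $(\theta,A)$. Let agent $i$ stay until $\tau_i^\circ$, using at each date the scope that attains $m_i(n_t)$. The others do not exit prematurely. By Lemma A.1, at least $n_t$ agents are present at each $t<\tau_i^\circ$, so she secures $w_i(\theta,A)$. This proves (3). Lemma A.1 also gives $\tau_j\ge\tau_j^\circ$ in equilibrium.

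*Sufficiency.* For each alliance $B$, fix a profile $\sigma^*(B)$ that minimizes the potential $\sum_{j\in B}\log c_j(\sigma_j)-2\log\sum_{j\in B}\sigma_j$. At this profile each member minimizes her own price given the others' scopes. It is thus a static Nash equilibrium, and $k_j\le m_j(|B|)$ for all $j\in B$.

Define $u_i(\theta,A)$ as in (2), replacing $m_i(n_t)$ by $i$'s price under $\sigma^*(B_t)$, where $B_t=\{i\}\cup\{j\in A:\tau_j^\circ>t\}$. Then $u_i\ge w_i$.

Given a plan satisfying (3), consider the following modes of play. Play begins in the first.

- *Plan.* Agents follow the plan.
- *Stick $i$.* Agent $i$ uses $\overline\sigma$ and the others use $\underline\sigma$. Everyone follows the early rule.
- *Carrot $i$.* The current alliance $B$ uses $\sigma^*(B)$. Agent $i$, if active, exits when $u_i=0$. The others follow the early rule.

Agent $j$ deviates at the first date at which she exits ahead of the prescription, stays when told to exit, or begins to use other scopes on a set of dates of positive measure. Outside her own two modes, a deviation by $j$ starts Stick $j$. (Ties among several deviators go to the lowest index.) Within her own two modes, her deviations start no new punishment.

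Stick $i$ turns into Carrot $i$ when $i$ exits or is *forgiven*. Let $\Delta_t=u_i-w_i$, evaluated at the current position, and let

$$e_t=\Big(\frac{c_i(\overline\sigma)}{(\overline\sigma+(n_t-1)\underline\sigma)^2}-m_i(n_t)\Big)\mathbf 1\{\sigma_{i,t}=\overline\sigma\},$$

where $n_t$ is the size of the current alliance. Forgiveness occurs at the first point $(t,y)$ of the public device with $y\le e_t/\Delta_{t-}$, or at the first zero of $\Delta$ if that comes sooner. Under any unilateral deviation the mode changes at most three times, so play is well defined and meets the conditions of Section 3.2.

*Step 1: agent $i$ is best responding in her own modes, and her value in Stick $i$ is $w_i$.* Start either mode at $(\theta,A)$. By Lemma A.1, as long as $i$ is present, each other agent $j$ leaves exactly at $\tau_j^\circ$, whatever $i$ does. The values $w_t=w_i(t,B_t)$ and $u_t=u_i(t,B_t)$ are therefore the value processes of the two stopping problems defined at $\theta$.

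In Carrot $i$, she cannot lower her price and her exit rule is optimal. She is best responding, with value $u_t$.

In Stick $i$, take any course, with exit time $\tau$, and let $\zeta$ be the date of forgiveness. The process $\Delta$ is right-continuous and is positive before $\zeta$. It almost surely does not jump at the points of the device, and it equals zero if forgiveness is not triggered by such a point. The compensation formula for Poisson measures gives

$$\mathbb E_\theta\big[\mathbf 1\{\zeta\le\tau\}\Delta_\zeta\big]=\mathbb E_\theta\int_\theta^{\tau\wedge\zeta}e_t\,dt.$$

Write $\eta=\tau\wedge\zeta$. Using $u=w+\Delta$ and $w\ge0$, her payoff is at most

$$\mathbb E_\theta\Big[R_\eta-R_\theta-\int_\theta^\eta k_{i,t}\,dt+\mathbf 1\{\zeta\le\tau\}u_\zeta\Big]\le\mathbb E_\theta\Big[R_\eta-R_\theta-\int_\theta^\eta(k_{i,t}-e_t)\,dt+w_\eta\Big].$$

Since $k_{i,t}-e_t\ge m_i(n_t)$, the supermartingale property bounds this by $w_\theta$. If she complies, then $k_{i,t}-e_t=m_i(n_t)$, and by Lemma 1 the early rule stops her at the first zero of $w$. All the inequalities are then equalities.

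*Step 2: in agent $i$'s modes, compliance gives each $j\ne i$ at least $w_j$.* No prescribed exit is premature, because $u_i\ge w_i$. By Lemma A.1, nobody leaves before her $\tau^\circ$, and $j$ leaves exactly at $\tau_j^\circ$. In an alliance of size $n$, her price is at most $m_j(n)$. In Carrot $i$ this is the property of $\sigma^*$ noted above. In Stick $i$ it holds because, for every $\sigma$,

$$\frac{c_j(\underline\sigma)}{(\overline\sigma+(n-1)\underline\sigma)^2}\le\frac{c_j(\sigma)}{(\sigma+(n-1)\underline\sigma)^2}.$$

By Lemma 1, she gets at least $w_j$.

*Step 3: no deviation is profitable.* Consider agent $j$ outside her own modes. A course coincides with her prescribed one until the date $\eta$ of her deviation. By Step 1, she then gets at most $w_j(\eta,B)$, where $B$ is contained in the alliance present when she deviates. By (3) or Step 2, and monotonicity of $w_j$, compliance gives her at least as much.

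The profile is thus an equilibrium. Starting it in Stick $i$ attains $w_i$. Finally, by the argument of Step 2, the plan with scopes $\sigma^*$ in which all follow the early rule satisfies (3). Its exit times are the $\tau_j^\circ$. ∎

**Proof of Corollary 1.** By (5), the left side is $V_i$ when $A_\ell$ is active and the drawdown is $z$. Every $z\in[0,d_\ell]$ is reached with positive probability while $A_\ell$ is active. Apply Proposition 1. ∎

**Proof of Corollary 2.** Let $\bar k^\ell=\sum_{i\in A_\ell}k_i^\ell$ and $\bar k^0=0$. By (5), optimality of $d_\ell$ requires

$$2d_\ell(\bar k^\ell-\bar k^{\ell-1})=|A_\ell\setminus A_{\ell-1}|.$$

In equilibrium, an agent $i\in A_\ell\setminus A_{\ell-1}$ has a nonnegative payoff at drawdowns just below $d_\ell$, so $2d_\ell k_i^\ell\le1$. For $\ell=1$, these conditions force $k_i^1=1/(2d_1)$ for all $i\in A_1$.

Suppose $A_1=\{i\}$. Optimality gives $k_i^1=a_i$, and the conditions for $\ell=2$ give $k_i^2\ge a_i$. Once $A_2$ is active, therefore, $V_i\le v(a_i)$. But at drawdown zero, $w_i>v(a_i)$, because $\tau_j^\circ$ lies in the future for every $j$ and $m_i(2)<a_i$. This contradicts (3).

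For the converse, $d_1=1/(2p)$, so $V_i=v(p)\ge v(m_i(N))\ge w_i$. ∎

### A.3 Proofs for Efficient Team Search

**Proof of Proposition 2.**

*Step 1: properties of admissible prices.* Let $\hat\sigma_i$ attain $a_i$. By Assumption 1, $\hat\sigma_i<\overline\sigma$. If $p_i>a_i$, then $G_p(\hat\sigma_i)>0$. Admissible prices therefore satisfy $p_i\le a_i$. In particular, $p_is^2<c_i(\overline\sigma)$ for all $s\le N\overline\sigma$, a range that contains every zero of $G_p$.

On that range, $s\mapsto q_i(p_is^2)$ is differentiable except where $p_is^2=c_i(0)$, and there its derivative jumps upward. A zero of $G_p$ is a maximum, so it cannot lie at such a kink. At any zero $s$, therefore,

$$p_is^2\ne c_i(0)\ \text{ for all }i,\qquad G_p'(s)=0.\tag{7}$$

*Step 2: the ascending procedure.* Suppose the current prices are admissible and no unfrozen agent supplies scope at any zero of $G_p$. We claim that the unfrozen prices can be raised.

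Uniformly over nearby prices, $G_p<0$ for small $s$ and for $s>N\overline\sigma$. Consider the remaining compact interval. By (7), the unfrozen agents still supply nothing on a neighborhood of the zeros after a small increase. Outside that neighborhood, $G_p$ is bounded away from zero. This proves the claim.

At $\lambda_\ell$, then, some unfrozen agent supplies scope at some zero, and hence at the largest zero $s_\ell$. Earlier zeros remain zeros, since raising prices raises $G_p$ and admissibility is maintained. Thus $s_\ell\ge s_{\ell-1}$ and $A_\ell\supsetneq A_{\ell-1}$. Agents outside $A_\ell$ supply nothing at any current zero, so the claim gives $\lambda_{\ell+1}>\lambda_\ell$. They also supply nothing at $s_\ell$ under the final prices, as otherwise $G_p(s_\ell)>0$.

The constant-price plan is therefore well defined. It gives $V_i(\theta)=v_\theta(p_i)\ge v_\theta(a_i)=w_i$, so it is an equilibrium outcome by Proposition 1.

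*Step 3: efficiency.* Let $Q_i$ be the inverse of $c_i$, extended to $(0,\infty)$ by its formula. In both families $Q_i'(y)=\gamma_iy^{-\beta}$, where $\gamma_i>0$ and the exponent is common to all agents. It is $\beta=1$ for exponential costs and $\beta=1-1/r$ for power costs. Set $\mu_i=\gamma_ip_i^{-\beta}$.

Take any alliance $B$ and any scope profile with total $s>0$. Then $Q_i(k_is^2)=\sigma_i$. By Step 1, $Q_i(p_is^2)\le q_i(p_is^2)$. Admissibility and concavity of $Q_i$ give

$$0\le\sum_{i\in B}\big[Q_i(k_is^2)-Q_i(p_is^2)\big]\le s^{2-2\beta}\sum_{i\in B}\mu_i(k_i-p_i).$$

Thus, for every alliance and every profile,

$$\sum_{i\in B}\mu_ik_i\ge\sum_{i\in B}\mu_ip_i.\tag{8}$$

Integrating (8) along any plan from $(\theta,B)$ yields

$$\sum_{i\in B}\mu_iV_i(\theta)\le\sum_{i\in B}\mu_i\,\mathbb E_\theta\big[R_{\tau_i}-R_\theta-p_i(\tau_i-\theta)\big]\le\sum_{i\in B}\mu_iv_\theta(p_i),\tag{9}$$

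which is (4).

In the Brownian case, apply (9) to an equilibrium at $\theta=T_0(\lambda_1)$. The left side is nonnegative and the right side is zero. So each remaining agent's exit time is optimal at price $p_i$. By uniqueness of the optimal time, it equals $\theta$. ∎

**Proof of Proposition 3.**

*Step 1: the function $f$.* Put $x=1/(\sigma_1+\sigma_2)$ and $y_i=x\sigma_i$. These variables range over a convex set, and $\sqrt{k_i}=x\sqrt{c_i(y_i/x)}$ is the perspective of a convex function. Hence $k_i$ is convex in $(x,y)$, and $f$ is convex.

The constant-price profile shows that $f(p_1)\le p_2$. A profile with $k_1\le p_1$ and $k_2<p_2$ would make $G_p$ positive, so $f(p_1)=p_2$. Raising $\sigma_2$ from the constant-price profile lowers $k_1$, so $p_1$ is interior to the domain of $f$.

If $k_1\le a_1$, then $\sigma_1<\overline\sigma$, and raising $\sigma_1$ lowers $k_2$. For $\kappa\in[p_1,a_1]$, therefore, the constraint $k_1\le\kappa$ binds and the right derivative of $f$ is negative. Let $\nu(\kappa)=-f'(\kappa+)$. It is positive, finite, nonincreasing, and right-continuous. Every profile of the pair satisfies

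$$\nu(\kappa)k_1+k_2\ge\nu(\kappa)\kappa+f(\kappa).\tag{10}$$

*Step 2: parts 1 and 4.* Inequality (8) holds with $\mu=(\nu(p_1),1)$. For the pair this is (10), and for a lone agent it follows from $a_i\ge p_i$. So (9) holds, which proves part 4.

The lower bound in part 1 is Proposition 1. For the upper bound, apply (9) to an equilibrium at $\theta=T_0(p_1)$. There $v_\theta(p_1)=0$. If agent 2 is active, $V_2(\theta)\ge v_\theta(a_2)=v_\theta(p_2)$, where both values are zero when $p_1=p_2$. So (9) holds with equality, and each active agent exits at her unique optimal time for price $p_i$.

*Step 3: a flow bound on rewards.* Let $\Gamma_t=1/(2\bar Z_t)$ and $F_t=(\bar Z_t-Z_t)^2/(2\bar Z_t)$, with $F_0=0$. Itô's formula gives

$$dM_t+dF_t=\Gamma_t\,dt+\frac{\bar Z_t-Z_t}{\bar Z_t}\,dX_t.$$

The last integrand lies in $[0,1]$. The identity extends to $t=0$ because $F\le\bar Z/2$.

For a given plan, let $g_{i,t}=(\Gamma_t-k_{i,t})\mathbf 1\{t<\tau_i\}$. If $\theta\le\tau_i$ and $Z_\theta=\bar Z_\theta$, then $F_\theta=0$, and so

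$$V_i(\theta)\le\mathbb E_\theta\int_\theta^\infty g_{i,t}\,dt,\tag{11}$$

with equality if $Z_{\tau_i}=\bar Z_{\tau_i}$.

*Step 4: ratchet plans are equilibria.* In a ratchet plan, $g_1=0$ after $T_0(\kappa_0)$. By (11), agent 1's continuation payoff is zero at every record from then on. From any $\theta\le\tau_1$, she pays $\kappa_\theta$ until $T_\theta(\kappa_\theta)$, which is such a record. Hence $V_1(\theta)=v_\theta(\kappa_\theta)\ge v_\theta(a_1)$.

Agent 2 pays at most $p_2$ and exits at $T_0(p_2)$. So $V_2(\theta)\ge v_\theta(p_2)\ge v_\theta(a_2)$, and Proposition 1 applies. The payoff formulas follow from $p_2-f(\kappa_t)=\int_{p_1}^{\kappa_t}\nu$ and $\mathbb E\,T_0(\kappa)=1/(4\kappa^2)$.

*Step 5: an upper bound on all equilibria.* Fix $\kappa_0$ and any equilibrium. Continuation payoffs are nonnegative, so (11) at $T_0(\kappa)$ gives

$$\mathbb E\int_0^\infty\mathbf 1\{\Gamma_t<\kappa\}\,g_{1,t}\,dt\ge0.$$

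Here we use that, for fixed $\kappa$, the dates with $\Gamma_t=\kappa$ almost surely have measure zero. Integrate over $\kappa\in(p_1,\kappa_0]$ against the measure $-d\nu$, and add (11) at date zero with weights $\nu(\kappa_0)$ and $1$. This gives

$$\nu(\kappa_0)V_1(0)+V_2(0)\le\mathbb E\int_0^\infty\big[\nu(\kappa_t)g_{1,t}+g_{2,t}\big]\,dt.\tag{12}$$

The ratchet plan satisfies (12) with equality.

By (10), the integrand is bounded as follows.

| Active agents | Bound |
|---|---|
| both | $\nu(\kappa_t)(\Gamma_t-\kappa_t)+\Gamma_t-f(\kappa_t)$ |
| agent 1 only | $\nu(\kappa_t)(\Gamma_t-a_1)$ |
| agent 2 only | $\Gamma_t-a_2$ |
| neither | $0$ |

Suppose $\Gamma_t>p_1$. Then $\kappa_t\le\min\{\Gamma_t,a_1\}$ and $f(\kappa_t)\le p_2\le a_2$, with $p_2<\Gamma_t$. Moreover, $f(\kappa_t)<p_2$ if $\kappa_t=\Gamma_t$. The first bound is thus strictly the largest.

Suppose $\Gamma_t<p_1$, so that $\kappa_t=p_1$. If $\Gamma_t>p_2$, then $p_2=a_2$ and the third bound is strictly the largest. If $\Gamma_t<p_2$, the fourth is.

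The ratchet plan attains the largest bound at almost every date. It therefore maximizes $\nu(\kappa_0)V_1(0)+V_2(0)$ among equilibria, and every maximizer has the same exit times. In particular, it is undominated.

Finally, take any equilibrium. It has $V_1(0)\ge1/(4a_1)$. If $V_1(0)\le1/(4p_1)$, choose $\kappa_0$ with $V_1(0)=1/(4\kappa_0)$. That ratchet plan weakly dominates the equilibrium, and their payoffs coincide only if their exit times do.

If instead $V_1(0)>1/(4p_1)$, then (9) gives $V_2(0)<1/(4p_2)$. This is impossible when $p_2=a_2$. Otherwise $p_1=p_2$, and we exchange the agents' roles. Parts 2 and 3 follow. ∎

### A.4 Proof for Discrete Time

**Proof of Proposition 4.**

*Step 1: the random walk.* Fix a price $\kappa$ and let $U(z)=\kappa[(1/(2\kappa)-z)^+]^2$. Since $U'(0)=-1$ and $U''\le2\kappa$, the process $M+U(Z)-\kappa t$ is a supermartingale for the walk. So $U$ bounds the value of searching at price $\kappa$. Together with (8), this proves the last sentence of the proposition.

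From a drawdown $z$ until the first visit to a grid point $d>z$, the maximum rises by $d-z$ in expectation. The expected amount of search is

$$\varphi(z)=(d-z)(d+z+h).$$

For $z<d$, we have $\varphi(z)\ge2dh$, and the expectation of $\varphi$ next period is $\varphi(z)-h^2$.

*Step 2: agents who pay their solo price.* If $p_i=a_i$, then $\hat\sigma_i$ is a zero of $G_p$ at which only $i$ supplies scope. The set of suppliers grows with $s$. Hence there is at most one such agent, and she belongs to $A_1$. Call her the *anchor*.

If an anchor exists, let $A_0$ consist of her alone and set $s_0=\hat\sigma_i$. Otherwise let $A_0=\emptyset$. Put $L_\ell=A_\ell\setminus A_{\ell-1}$, and ignore $\ell=1$ if $L_1$ is empty. Every remaining $A_\ell$ with $\ell\ge1$ has at least two members, and each $i\in L_\ell$ has $p_i=\lambda_\ell<a_i$.

*Step 3: static Nash prices after an overstay.* Let $i\in L_\ell$ and $i\in B\subseteq A_{\ell-1}\cup\{i\}$. We claim that $k_i>\lambda_\ell$ in every static Nash profile of $B$ when $\underline\sigma=0$.

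If only $i$ supplies scope, then $k_i\ge a_i>\lambda_\ell$. Otherwise some $j\in A_{\ell-1}$ has a positive scope, which is below $\overline\sigma$ because $k_j\le a_j$. Her first-order condition says that total scope is $s=2c_j(\sigma_j)/c_j'(\sigma_j)$. This implies $s\le C/b_j$, where $C=2$ for exponential costs and $C=2/(r-2)$ for power costs. The condition $G_p'(s_{\ell-1})=0$ gives

$$s_{\ell-1}=\sum_{j\in A_{\ell-1}}C/b_j\ \ge s.$$

By (7), $k_i\ge c_i(0)/s_{\ell-1}^2>p_i$, as claimed.

Nash prices are at most $\max_j a_j$, which keeps total scope away from zero. Limits of Nash profiles as $\underline\sigma\to0$ are therefore Nash profiles. By compactness, for all small $\delta>0$ and $\underline\sigma$, the prices in the claim are at least $\lambda_\ell+2\delta$.

*Step 4: the equilibrium path.* Fix such a $\delta$. In alliance $A_\ell$, use the constant-price scopes. If there is an anchor, shift a little scope from her to another member, keeping the total fixed. The resulting prices can be made to satisfy $|k_i^\ell-p_i|<\delta$ and $k_i^\ell<a_i$ for all $i\in A_\ell$.

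Now fix $\underline\sigma>0$ so small that these scopes are feasible and $k_i^\ell<m_i(|A_\ell|)$. This is possible because $m_i(n)\to a_i$ as $\underline\sigma\to0$.

The agents in $L_\ell$ exit when the drawdown reaches $d_\ell$, the first grid point at or above $1/(2(\lambda_\ell+2\delta))$. The anchor, once alone, follows her optimal solo policy. By Step 1, payoffs are within $\varepsilon$ of $1/(4p_i)$ when $\delta$ and $h$ are small.

For small $h$, we have $1-2d_\ell k_i^\ell\ge\delta'$, where $\delta'>0$ does not depend on $h$. By backward induction over the waves, continuation payoffs in alliance $A_\ell$ satisfy

$$V_i(z)\ge(d_\ell-z)-k_i^\ell\varphi(z)\ge\delta'(d_\ell-z),$$

where $\varphi$ is computed with $d=d_\ell$.

*Step 5: deviations in scope.* In a *shirking* period, everyone uses $\underline\sigma$. This raises agent $i$'s price by some $g_i\ge m_i(|A_\ell|)-k_i^\ell>0$. Choose $\xi\in(0,1)$, independent of $h$, such that for all $i\in A_\ell$,

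$$\xi g_i\le m_i(|A_\ell|)-k_i^\ell,\qquad 2d_\ell\,\xi g_i\le\delta'.$$

Any deviation in scope is followed by a shirking period. A shirking period at drawdown $z$ with no deviation is followed by another with probability

$$\frac{\xi\varphi(z)-h^2}{\xi(\varphi(z)-h^2)},$$

which lies in $[0,1]$ for small $h$. Otherwise play returns to the path. Shirking always ends when the drawdown reaches $d_\ell$.

By Step 1, the expected remaining length of a shirking spell is $\xi\varphi(z)$. Agent $i$'s payoff in a spell is thus $V_i(z)-g_i\xi\varphi(z)$, which is nonnegative. So nobody gains by exiting early, either on the path or in a spell.

On the path, a one-period deviation saves at most $h^2k_i^\ell$. It costs $g_i\xi(\varphi(z)-h^2)\ge g_i\xi(2d_\ell h-h^2)$, which is larger for small $h$. In a spell, a deviator's price is at least $m_i(|A_\ell|)$. Her payoff is therefore at most

$$V_i(z)-h^2\big(m_i(|A_\ell|)-k_i^\ell\big)-g_i\xi\big(\varphi(z)-h^2\big)\le V_i(z)-g_i\xi\varphi(z).$$

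*Step 6: deviations in exit.* After any such deviation, every alliance $B$ uses $\sigma^*(B)$ from then on, and exits follow a stationary equilibrium of the resulting game. Such an equilibrium exists. By Step 1, exit is optimal beyond a fixed drawdown whatever the others do. What remains is a finite stochastic game that ends in bounded expected time under every profile, to which the fixed-point argument of Fink (1964) applies.

If $i\in L_\ell$ stays on at $d_\ell$, Step 3 shows that she pays at least $\lambda_\ell+2\delta$ from then on. By Step 1, her payoff is at most zero.

No one-period deviation is therefore profitable. Continuation payoffs and one-period payoffs are bounded, so optional stopping rules out all deviations with integrable exit times. Any other deviation yields $-\infty$. ∎
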